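# Recovery from random linear observations at every noise level: Sharp minimax rates under convex constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax risk of random design regression over an arbitrary compact convex set, for an arbitrary quadratic loss and an arbitrary noise level $\sigma\ge0$. For Gaussian covariates, the risk matches that of a Gaussian sequence model with noise variance $(\sigma^2+\rho(n)^2)/n$, where $\rho(n)$ is the scale at which the local entropy of the set equals $n$. The match is nonasymptotic and holds up to universal constants in the risk and the sample size. Apart from an unavoidable exponentially small term, the upper bound extends to all covariate laws of bounded kurtosis and to noise of finite variance. We also prove that no random operator with $n$ rows achieves an error of smaller order than $\rho(7n)$, even without noise. As consequences, we obtain the prediction risk under every design of bounded kurtosis, and we show that Gaussian measurements are rate-optimal for noiseless nonadaptive recovery of every convex set.

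## 1 Introduction

Suppose that a vector $\theta^\star$ in a known set $\Theta\subset\mathbf R^d$ must be estimated from a random matrix $T\in\mathbf R^{n\times d}$ and the response
$$y=T\theta^\star+w. \tag{1}$$
When $\Theta$ is an ellipsoid, Pathak, Wainwright and Xiao [PWX] determined the minimax risk for every quadratic loss and every law of $T$. Their argument pairs ridge estimators with Gaussian priors. It does not extend to general constraints, since ridge estimators are already suboptimal on the $\ell_1$ ball.

The randomness of $T$ matters most when the noise is small. Replacing $T^{\mathsf T}T$ by its mean predicts zero risk at zero noise, although $n<d$ equations need not determine $\theta^\star$. The following problems ask for the right correction.

**Example 1 (Compressed sensing).** Let $w=0$. How accurately can a point of a convex set be recovered from $n$ random measurements, and which law of $T$ is best?

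**Example 2 (One coefficient among many).** Let $\Theta$ be the $\ell_1$ ball, and suppose that only $\theta^\star_1$ is of interest. The other coefficients cannot be learned exactly. How much do they interfere?

**Example 3 (Covariate shift).** A predictor is trained under one covariate law and used under another. The loss is then a quadratic form unrelated to the design, and $\Theta$ may encode smoothness, shape, or a nuclear norm bound.

We show that a Gaussian design acts as additional noise. The size of this noise is determined by the metric entropy of $\Theta$ and is the same for all quadratic losses.

### 1.1 Formulation, notation, and assumptions

Throughout, $\Theta$ is compact and convex and has more than one point. The rows $x_i$ of $T$ have law $P$, with $\Sigma=\mathbf E\,xx^{\mathsf T}\succ0$. The pairs $(x_i,w_i)$ are IID. We use two conditions:

- **(N)** $\mathbf E[w_i\mid x_i]=0$ and $\mathbf E[w_i^2\mid x_i]\le\sigma^2$.
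- **(K)** $\mathbf E\langle x,v\rangle^4\le\kappa\,(v^{\mathsf T}\Sigma v)^2$ for all $v$.

Write $|v|^2=v^{\mathsf T}\Sigma v$. The loss is $\|v\|_e^2=v^{\mathsf T}K_ev$ for a matrix $K_e\succeq0$, and $D_e$ is the diameter of $\Theta$ in this seminorm. The minimax risk is
$$\mathfrak M_n(P,\sigma)=\inf_{\hat\theta}\ \sup\ \mathbf E\|\hat\theta(T,y)-\theta^\star\|_e^2,$$
where the supremum is over $\theta^\star\in\Theta$ and noise laws obeying (N). In the *Gaussian model*, $x_i\sim\mathsf N(0,\Sigma)$ and $w_i\sim\mathsf N(0,\sigma^2)$ are independent. We denote its minimax risk by $\mathfrak M^{\rm G}_n(\sigma)$.

Our benchmark is the *sequence model at precision* $\gamma$,
$$Y=\theta^\star+(\gamma\Sigma)^{-1/2}Z,\qquad Z\sim\mathsf N(0,I_d).$$
Its minimax risk over $\Theta$ for the same loss is $\mathfrak S(\gamma)$, and $\mathfrak S(\infty)=0$.

The constants $c,C>0$ are universal unless stated otherwise, and may change between occurrences. In proofs we take $\Sigma=I$, by a linear change of variables. We write $\operatorname{mmse}(f\mid\mathcal D)=\mathbf E|f-\mathbf E[f\mid\mathcal D]|^2$, and $\operatorname{mmse}_e$ for the version with $\|\cdot\|_e$.

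### 1.2 Relation to earlier work

**Entropy and prediction error.** When $K_e=\Sigma$, rates are classically found by balancing local entropy against $nr^2/\sigma^2$ [Bir, YB]. Recent versions cover general convex and star-shaped sets [Ney, PN] and heavy tails [LN]. This balance gives no lower bound at $\sigma=0$.

Mendelson [Men] proved an upper bound for sub-Gaussian classes involving a second radius, which is essentially our $\rho(n)$. The low-noise lower bounds we know in that line of work [LeM, Men] rest on Gelfand widths or on the diameter of a section of $\Theta$ by the kernel of $T$. Those quantities let the difficult parameter depend on the realized design. Our priors are independent of the design, and our main theorems allow any $K_e$.

**Effective noise in high dimensions.** Asymptotic reductions of Gaussian regression to denoising at an inflated noise level are known for message passing [DJM], for constrained least squares [Han], and for Bayes estimation under product priors [RP, BKMMZ]. We give a finite-sample minimax statement of this kind for all convex sets, with no relation imposed between $n$ and $d$.

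**Randomized approximation.** Kunsch, Novak and Wnuk [KNW] showed that at least of order $\sqrt{\log d}$ nonadaptive measurements are needed to approximate the $\ell_1$ ball to small constant error in $\ell_\infty$. Theorem 3 improves this to $\log d$ and applies to every convex set and every norm.

**Sources of the techniques.** Our upper bound combines median-of-means tournaments [LuM], one-step debiasing [JM], unbiased estimation of polynomials [LNS], and the Poisson chaos isometry [LP]. Geometric superpositions of codewords were used for sparse recovery lower bounds in [DIPW]. Adding one measurement at a time follows [RP], and controlling posterior covariances by a Gaussian side channel follows [Eld]. Our second-moment calculation resembles the energy proof of Marstrand's projection theorem.

## 2 Main results

### 2.1 The effective noise level

Define the local entropy and the *entropy radius* by
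$$H(r)=\log\max\big\{\#S:\ S\subset\Theta,\ r/4\le|\theta-\theta'|\le r\text{ for distinct }\theta,\theta'\in S\big\},$$
$$\rho(t)=\sup\{r>0:H(r)\ge t\},$$
with $\sup\emptyset=0$. The *effective precision* of $t$ observations is
$$\gamma_t=\frac{t}{\sigma^2+\rho(t)^2}.$$
It is nondecreasing in $t$ and does not involve the loss.

### 2.2 Matching upper and lower bounds

**Theorem 1 (Upper bound).** *Under (K), there are constants $c_\kappa,C_\kappa$ depending only on $\kappa$ such that*
$$\mathfrak M_n(P,\sigma)\le C_\kappa\big\{\mathfrak S(\gamma_{c_\kappa n})+e^{-c_\kappa n}D_e^2\big\}.$$
*In the Gaussian model, $\mathfrak M^{\rm G}_n(\sigma)\le C\,\mathfrak S(\gamma_{cn})$.*

**Theorem 2 (Lower bound).** *In the Gaussian model, $\mathfrak M^{\rm G}_n(\sigma)\ge c\,\mathfrak S(\gamma_{Cn})$.*

The proofs are in Sections 4.1 and 4.3. Together they give
$$c\;\mathfrak S\!\left(\frac{n}{\sigma^2+\rho(Cn)^2}\right)\ \le\ \mathfrak M^{\rm G}_n(\sigma)\ \le\ C\;\mathfrak S\!\left(\frac{n}{\sigma^2+\rho(cn)^2}\right) \tag{2}$$
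for every $\Theta,\Sigma,K_e,n,d$ and every $\sigma\ge0$. The slack in the sample size allows for phase transitions. For example, on a ball with $\sigma=0$ the risk is positive at $n=d-1$ and zero at $n=d$.

Both terms in Theorem 1 are needed. Let $x=\sqrt2\,bg$, where $g\sim\mathsf N(0,\Sigma)$ and $b$ is an independent fair Bernoulli variable. This law satisfies (K) with $\kappa=6$, and $T=0$ with probability $2^{-n}$. Combining this with Theorem 2 shows that, for $\kappa\ge6$,
$$\sup_P\mathfrak M_n(P,\sigma)\ge c\big\{\mathfrak S(\gamma_{Cn})+2^{-n}D_e^2\big\},$$
where $P$ ranges over the laws with second moment $\Sigma$ that obey (K). Thus the Gaussian model is least favorable in this class, up to constants and the exponential term.

### 2.3 A lower bound for every random operator

The next result makes no assumption on the law of $T$.

**Theorem 3 (Entropy barrier).** *Define $H$ and $\rho$ using any norm $\|\cdot\|$ on $\mathbf R^d$, and let $0<r<\rho(7n)$. There is a prior on $\Theta$ such that, for every random matrix $T$ with $n$ rows that is independent of $\theta$, and every estimator,*
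$$\mathbf P\big\{\|\hat\theta(T,T\theta)-\theta\|\ge r/16\big\}\ge\tfrac12 .$$

The proof is in Section 4.2.

### 2.4 Basic properties of the benchmark

Let $\omega(\gamma)=\max\{\|v\|_e:v\in\Theta-\Theta,\ |v|^2\le1/\gamma\}$.

**Lemma 1.** *For $0<\gamma<\infty$, the following hold.*

(a) *$H$ is nonincreasing. A subset of $\Theta$ of diameter at most $r$ is a union of at most $e^{H(r)}$ sets of diameter at most $r/2$.*

(b) *$\mathfrak S(\gamma)\le\mathfrak S(\gamma/A)\le A\,\mathfrak S(\gamma)$ for $A\ge1$.*

(c) *$\omega(\gamma)^2\le C\mathfrak S(\gamma)$, and $\|v\|_e^2\le\omega(\gamma)^2(1+\gamma|v|^2)$ for $v\in\Theta-\Theta$.*

(d) *Some estimator at precision $\gamma$ satisfies $\sup_\Theta\mathbf E\|\hat\theta-\theta\|_e^4\le C\mathfrak S(\gamma)^2$.*

(e) *If $K_e=\Sigma$, then $\mathfrak S(\gamma)\le C\sup\{r^2:H(r)\ge\gamma r^2\}$.*

Appendix A contains the proof. By (c), $\mathfrak S(\gamma)=0$ at a finite precision forces $D_e=0$. We exclude this trivial case.

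## 3 Consequences of the main results

### 3.1 Prediction error at every noise level

Set
$$r_t=\sup\Big\{r>0:\ H(r)\ge\frac{t\,r^2}{\sigma^2+r^2}\Big\}.$$
This is the classical entropy equation with $\sigma^2$ replaced by $\sigma^2+r^2$.

**Corollary 1.** *If $K_e=\Sigma$, then every law $P$ obeying (K) satisfies*
$$c\,r_{14n}^2\le\mathfrak M_n(P,\sigma)\le C_\kappa\big\{r_{c_\kappa n}^2+e^{-c_\kappa n}D_e^2\big\}.$$

*Proof.* Clearly $\rho(t)\le r_t$. If $r>\rho(t)$ and $H(r)\ge\gamma_tr^2$, then $r\le r_t$ as well. The upper bound therefore follows from Theorem 1 and Lemma 1(e).

Now suppose that $H(r)\ge14nr^2/(\sigma^2+r^2)$. If $r\ge\sigma$, then $H(r)\ge7n$ and Theorem 3 applies. If $r<\sigma$, use Gaussian noise and a set attaining $H(r)$. The pairwise Kullback–Leibler divergences are at most $nr^2/(2\sigma^2)\le H(r)/14$. Fano's inequality gives risk at least $cr^2$ when $H(r)\ge\log4$. The two-point bound gives it otherwise. ∎

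### 3.2 Optimality of Gaussian measurements

Let $E_n$ be the infimum of the radii $r$ for which some random matrix with $n$ rows and some decoder achieve $\mathbf P\{|\hat\theta(T,T\theta)-\theta|\le r\}\ge3/4$ for all $\theta\in\Theta$.

**Corollary 2.** *We have $\rho(7n)/16\le E_n\le64\rho(cn)$, and Gaussian measurements achieve the upper bound.*

*Proof.* Combine Theorem 3 with Lemma 2 below. To cover bounded $n$, decrease $c$ so that $cn\le\log2$, in which case $\rho(cn)\ge\operatorname{diam}\Theta$. ∎

This answers Example 1. Theorem 3 also applies to non-Euclidean norms. For the $\ell_1$ ball in the $\ell_\infty$ norm, the coordinate vectors give $H(1)\ge\log d$. An error below $1/16$ therefore requires $n>(\log d)/7$.

### 3.3 Linear functionals

If $K_e$ has rank one, then $\mathfrak S(\gamma)\asymp\omega(\gamma)^2$ by Donoho's theorem [Don]. Thus (2) expresses the risk as a modulus of continuity at the effective noise level.

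For the unit $\ell_1$ ball with $\Sigma=I$, we have $\rho(t)^2\asymp\min\{1,\log(ed/t)/t\}$ when $t\le cd$. This follows from [Sch] and the standard packings by sparse vectors. For $d\ge Cn$, the answer to Example 2 is therefore
$$\mathfrak M^{\rm G}_n(\sigma)\asymp\min\Big\{1,\frac{\sigma^2}{n}\Big\}+\frac1n\min\Big\{1,\frac{\log(d/n)}{n}\Big\}.$$

### 3.4 Ellipsoids under covariate shift

Let $\Theta=\{\theta:\theta^{\mathsf T}K_c^{-1}\theta\le1\}$. Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $\Sigma^{1/2}K_c\Sigma^{1/2}$, padded with zeros. Volume comparison on the first $k$ axes gives $\rho(k\log2)\ge2\sqrt{\mu_k}$ and $\rho(3k)\le16\sqrt{\mu_{k+1}}$. Also $\rho\le8\sqrt{\mu_1}$ always.

By the deterministic case of [PWX, Theorems 1 and 2],
$$\mathfrak S(\gamma)\asymp\sup\big\{\operatorname{Tr}K_e(\Omega^{-1}+\gamma\Sigma)^{-1}:\ \Omega\succ0,\ \operatorname{Tr}K_c^{-1}\Omega\le1\big\}.$$
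Hence, for Gaussian designs, their random-matrix functional reduces to this population functional at $\gamma=n/(\sigma^2+\mu_n)$, up to constants in the value and in the index $n$. This holds at every signal-to-noise ratio and for every target second moment $K_e$.

## 4 Proofs of Theorems 1–3

### 4.1 Proof of Theorem 1

We first locate $\theta^\star$ to within the effective noise level. We then use fresh residuals to reproduce the bias of an optimal sequence-model estimator without increasing its variance. The two lemmas below are proved in Appendix B.

**Lemma 2 (Pilot estimators).** *Under (K), there are $c_\kappa,C_\kappa$ such that, with $t=c_\kappa n$ and $s^2=\sigma^2+\rho(t)^2$, some estimator $b$ satisfies*
$$\mathbf P\{|b-\theta^\star|>64s\}\le C_\kappa e^{-c_\kappa n}.$$
*In the Gaussian model with $n\ge C$, some estimator $b^\circ\in\Theta$ satisfies $\mathbf E|b^\circ-\theta^\star|^4\le C(ns)^4$.*

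**Lemma 3 (Transfer from the sequence model).** *Fix $b\in\mathbf R^d$ and $S,\lambda>0$. Let $V_1,V_2,\dots$ be IID with $\mathbf EV_i=\theta-b$ and $\mathbf EV_iV_i^{\mathsf T}\preceq S^2I$, where $\theta\in\Theta$. Let $N\sim\operatorname{Poisson}(\lambda)$ be independent of them. There is a $\Theta$-valued function of $V_1,\dots,V_N$, not depending on their law, whose risk is at most $2\mathfrak S(\lambda/S^2)$.*

Suppose first that $n$ exceeds a constant depending on $\kappa$. Compute $b$ from half of the sample, with $t$ and $s$ as in Lemma 2. If $s=0$, output the projection of $b$ onto $\Theta$, or $b^\circ$ in the Gaussian model. Otherwise, use the other half to form
$$V_i=(y_i-\langle x_i,b\rangle)x_i .$$
Given $b$, these vectors have mean $\theta^\star-b$. By (N), (K) and Cauchy–Schwarz,
$$\mathbf E[\langle V_i,v\rangle^2\mid b]\le(\sigma^2+\kappa|\theta^\star-b|^2)|v|^2 .$$

Apply Lemma 3 with $S^2=(1+64^2\kappa)s^2$ and $\lambda=n/8$. Output any point of $\Theta$ if $N$ exceeds the number of available samples. Let $\mathcal E$ be the event that this does not happen and that $|b-\theta^\star|\le64s$. Lemma 1(b) gives
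$$\mathbf E\big[\|\hat\theta-\theta^\star\|_e^2\mathbf 1_{\mathcal E}\big]\le C_\kappa\mathfrak S(\gamma_t),\qquad\mathbf P(\mathcal E^c)\le C_\kappa e^{-c_\kappa n}.$$
This proves the first claim.

In the Gaussian model, write $\mathfrak S=\mathfrak S(\gamma_t)$. Lemmas 1(c) and 2 give $\mathbf E\|b^\circ-\theta^\star\|_e^4\le Cn^6\mathfrak S^2$. Project $\hat\theta$ onto the $\|\cdot\|_e$-ball of radius $R=n^3\sqrt{\mathfrak S}$ around $b^\circ$. If this ball contains $\theta^\star$, the new error is at most $\min\{\|\hat\theta-\theta^\star\|_e,2R\}$. Otherwise it is at most $2\|b^\circ-\theta^\star\|_e$. The risk is therefore at most
$$C\mathfrak S+4R^2\,\mathbf P(\mathcal E^c)+4R^{-2}\,\mathbf E\|b^\circ-\theta^\star\|_e^4\le C\mathfrak S.$$

For bounded $n$, the first claim is trivial. For the second, decrease $c$ so that $cn\le\log2$. Then $\gamma_{cn}\le(\operatorname{diam}\Theta)^{-2}$, so $D_e^2=\omega(\gamma_{cn})^2\le C\mathfrak S(\gamma_{cn})$. ∎

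### 4.2 Proof of Theorem 3

One noiseless measurement can carry infinite information. Under a self-similar prior, however, it carries bounded information about the leading term.

**Lemma 4.** *Let $(X_j,Y_j)_{j\ge0}$ be IID pairs with $X_j$ bounded in $\mathbf R^k$. For $0<\varepsilon<1$, put $U=\sum_j\varepsilon^jX_j$ and $\mathbf Y=(Y_j)_{j\ge0}$. Then*
$$I(X_0;U\mid\mathbf Y)\le k\log(1/\varepsilon).$$

*Proof.* For $\tau>0$, let $h(\tau)$ be the conditional differential entropy of $U+\tau Z$ given $\mathbf Y$, where $Z$ is an independent standard Gaussian vector. This function is finite and nondecreasing.

Write $U=X_0+\varepsilon U'$. The pair $(U',(Y_j)_{j\ge1})$ has the law of $(U,\mathbf Y)$ and is independent of $(X_0,Y_0)$. Hence
$$I(X_0;U+\tau Z\mid\mathbf Y)=h(\tau)-h(\tau/\varepsilon)+k\log(1/\varepsilon)\le k\log(1/\varepsilon).$$
Let $\tau\downarrow0$, and use the weak lower semicontinuity of mutual information together with Fatou's lemma. ∎

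Choose $S\subset\Theta$ with $\#S\ge e^{7n}$ and pairwise distances in $[r/4,r]$. Let the $\xi_j$ be IID uniform on $S$, put $\varepsilon=1/16$, and set
$$\theta=(1-\varepsilon)\sum_{j\ge0}\varepsilon^j\xi_j .$$
By convexity, $\theta\in\Theta$ and $\|\theta-\xi_0\|\le r/16$. An estimate with error below $r/16$ therefore identifies $\xi_0$.

For each fixed $T$, Lemma 4 with $X_j=T\xi_j$ and constant $Y_j$ gives $I(\xi_0;T\theta)\le n\log16$. By Fano's inequality, identification succeeds with probability at most $(n\log16+\log2)/(7n)<1/2$. Averaging over $T$ completes the proof. ∎

### 4.3 Proof of Theorem 2

The proof has four steps.

1. For sufficiently spread-out priors, we compare regression with a sequence model that also observes the squared norm of the parameter.
2. We construct a prior as the sum of a difficult signal and a self-similar nuisance.
3. We check that this prior is sufficiently spread out.
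4. We show that the additional observation of the norm does not remove the difficulty.

#### Step 1: Comparison with an augmented sequence model

Let $\zeta$ be a random vector and $\zeta'$ an independent copy. For $\sigma_0>0$, put $Q=\sigma_0^2+|\zeta|^2$ and $\tilde\zeta=(\zeta,Q)$. A *row* is a pair $(x,\langle x,\zeta\rangle+\sigma_0z)$, where $x$ and $z$ are fresh standard Gaussians.

**Lemma 5 (One additional row).** *There is a universal $\delta\in(0,1/10)$ with the following property. Suppose that $|Q-1|\le\delta$ almost surely, and let $f=f(\zeta)$ be vector-valued with $|f|\le1$. For every $\Gamma\ge1$, observing one row reduces the minimum mean squared error of $f$ by at most*
$$C\Big\{\|\operatorname{Cov}(f,\tilde\zeta)\|_{\rm F}^2+\|\operatorname{Cov}(\tilde\zeta)\|_{\rm F}^2+e^{-c\Gamma}+\min(1,e^{\Gamma}B)\Big\},$$
*where*
$$B=\mathbf E\,\frac{\mathbf 1\{|\langle\zeta,\zeta'\rangle|>\delta\}}{|\zeta-\zeta'|}.$$

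Here and below, an integrand is zero wherever its indicator vanishes. The proof is in Appendix C.1. The constants do not depend on $\sigma_0$.

We also need a Gaussian integral. Let $(U,U')$ be a centered Gaussian pair with density $p$. Put $\Delta^2=\operatorname{Var}(U-U')$ and $h^2=\operatorname{Var}(U\mid U-U')$, and let $\phi_v$ be the density of $\mathsf N(0,v)$. For $v>h^2$, conditioning on $U-U'=0$ gives
$$\int\frac{p(u,u)}{\phi_v(u)}\,du=\frac{1}{\sqrt{2\pi}\,\Delta}\,\mathbf E\frac1{\phi_v(hz)}=\frac{v}{\Delta\sqrt{v-h^2}}. \tag{3}$$

**Proposition 1.** *Suppose that $\Gamma\ge1$ and*
$$|Q-1|\le\delta\ \text{ a.s.},\qquad\mathbf E\Big[\mathbf 1\{|\langle\zeta,\zeta'\rangle|>\delta\}\Big(\frac3{|\zeta-\zeta'|}\Big)^{n}\Big]\le e^{-6\Gamma}. \tag{4}$$
*Then every $f=f(\zeta)$ with $|f|\le1$ satisfies*
$$\operatorname{mmse}(f\mid n\text{ rows})\ge\operatorname{mmse}(f\mid\tilde\zeta+\Gamma^{-1/2}Z)-Cn/\Gamma .$$

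*Proof.* Let $\mathcal D_{i,u}$ consist of $i$ rows and the path $(u'\tilde\zeta+\mathsf B_{u'})_{u'\le u}$, where $\mathsf B$ is an independent Brownian motion. Put $M(i,u)=\operatorname{mmse}(f\mid\mathcal D_{i,u})$.

The filtering equation reads $d\,\mathbf E[f\mid\mathcal D_{i,u}]=\operatorname{Cov}(f,\tilde\zeta\mid\mathcal D_{i,u})\,d\bar{\mathsf B}_u$, where $\bar{\mathsf B}$ is the innovation process. Applying the Itô isometry to $f$ and to $\tilde\zeta$ gives
$$\int_0^\Gamma\mathbf E\Big[\|\operatorname{Cov}(f,\tilde\zeta\mid\mathcal D_{i,u})\|_{\rm F}^2+\|\operatorname{Cov}(\tilde\zeta\mid\mathcal D_{i,u})\|_{\rm F}^2\Big]du\le C. \tag{5}$$

Next fix $i<n$ and $u\le\Gamma$, and let $B_{i,u}$ be the quantity $B$ computed under the posterior given $\mathcal D_{i,u}$. Consider the reference law $\mathbf P_0$ under which the responses are independent $\mathsf N(0,4)$ variables and the path has no drift. Let $L_\zeta$ be the likelihood ratio relative to $\mathbf P_0$, and let $L$ be its average over the prior. By (3) with $v=4$, and since $\langle\tilde\zeta,\tilde\zeta'\rangle\le3$,
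$$\mathbf E_0L_\zeta L_{\zeta'}\le(3/|\zeta-\zeta'|)^i\,e^{3\Gamma}.$$

The data have density $L$ relative to $\mathbf P_0$, so $\mathbf P\{L<e^{-\Gamma}\}\le e^{-\Gamma}$. Two independent posterior draws have density $L_\zeta L_{\zeta'}/L^2$ relative to the product prior. Using (4) and $|\zeta-\zeta'|\le3$, we obtain
$$\mathbf E\big[B_{i,u}\mathbf 1\{L\ge e^{-\Gamma}\}\big]\le e^{\Gamma}e^{3\Gamma}e^{-6\Gamma}.$$
Therefore $\mathbf E\min(1,e^\Gamma B_{i,u})\le2e^{-\Gamma}$.

Apply Lemma 5 to each posterior, and combine this last bound with (5). The result is
$$\frac1\Gamma\int_0^\Gamma\big[M(i,u)-M(i+1,u)\big]du\le\frac C\Gamma .$$
Sum over $i<n$, and use $M(n,0)\ge M(n,u)$ and $M(0,u)\ge M(0,\Gamma)$. ∎

#### Step 2: Construction of the prior

Put $t=C_0n$, where the large constant $C_0$ will be chosen last. Write
$$s^2=\sigma^2+\rho(t)^2,\qquad\gamma=t/s^2,\qquad\mathfrak S=\mathfrak S(\gamma),\qquad\omega=\omega(\gamma).$$
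We may assume $s>0$. The next two lemmas are proved in Appendices C.2 and C.3.

**Lemma 6 (Signal).** *There is a prior on $\Theta$ whose Bayes risk at precision $2\gamma$ is at least $\mathfrak S/6$, and whose support has $|\cdot|$-diameter at most $C_1s$ and $\|\cdot\|_e$-diameter at most $C_1\sqrt{\mathfrak S}$. Here $C_1\ge1$ is universal.*

**Lemma 7 (Nuisance).** *Let $0<\varepsilon\le1/10$. Suppose that $\sigma<\rho(t)$ and that $t$ exceeds a constant depending on $\varepsilon$. Then there are $r\in[s/3,s]$, $\ell\in[r/8,r]$, $m\in\Theta$, and a finitely supported law $\nu$ on $\Theta$ with the following properties.*

(a) *Distinct support points are at distance in $[r/4,r]$, and each has mass at most $e^{-t/4}$.*

(b) *On the support, $\ell\le|\xi-m|\le\min(r,\ell+\varepsilon r)$ and $\|\xi-m\|_e\le12\sqrt{\mathfrak S}$.*

(c) *For every unit vector $v$, $\nu\{|\langle v,\xi-m\rangle|>\varepsilon r\}\le e^{-\varepsilon^2t/20}$.*

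Let $\pi$ be either the prior of Lemma 6 or the uniform law on two points attaining $\omega$. We choose between them in Step 4. After enlarging $C_1$, both satisfy the diameter bounds of Lemma 6, by Lemma 1(c).

Fix a sufficiently small universal $\varepsilon\le1/(12C_1)$, and put $\beta=\varepsilon/C_1$. Choose $a^\circ$ in the support of $\pi$, let $a_0,a_1,\dots$ be IID from $\pi$, and set
$$a=\sum_{j\ge0}\varepsilon^j(a_j-a^\circ).$$
The nuisance $\eta$ and the scale $\varsigma$ depend on the noise level.

- **High noise, $\sigma\ge\rho(t)$.** Put $\eta=0$, $m=a^\circ$, $\varsigma=\sigma$ and $\sigma_0=1$.
- **Low noise, $\sigma<\rho(t)$.** Let the $\xi_j$ be IID from $\nu$, independent of the $a_j$. Put $\eta=\sum_j\varepsilon^j(\xi_j-m)$ and $\varsigma=\ell/4$, and let $\sigma_0\in(0,\varepsilon]$ be arbitrary.

In both cases $s/96\le\varsigma\le s$. Define
$$\zeta=\frac{\beta a+\eta/4}{\varsigma},\qquad\theta=\frac{a^\circ+m}2+\varsigma\zeta .$$
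The point $\theta$ is the midpoint of $a^\circ+2\beta a$ and $m+\eta/2$. Both lie in $\Theta$, so $\theta\in\Theta$. Moreover,
$$\|\varsigma\zeta\|_e\le C\sqrt{\mathfrak S}. \tag{6}$$
After recentering and rescaling, regression on $\theta$ with noise level $\varsigma\sigma_0$ is the experiment of Proposition 1.

#### Step 3: Verification of condition (4)

We show that (4) holds with $\Gamma=c_1t$, for a small universal $c_1\le96^{-2}$, once $C_0$ is large. This choice also ensures that
$$\Gamma\le\gamma\varsigma^2. \tag{7}$$

In the high-noise case, $|\zeta|\le C\varepsilon$. Thus $|Q-1|\le\delta$, and the indicator in (4) vanishes.

In the low-noise case, $\zeta$ lies within $C\varepsilon$ of $(\xi_0-m)/\ell$. For small $\varepsilon$, parts (b) and (c) of Lemma 7 give
$$|Q-1|\le\delta,\qquad\mathbf P\{|\langle\zeta,\zeta'\rangle|>\delta\}\le e^{-\varepsilon^2t/20}.$$

Two sequences $(\xi_i)$ that first differ at index $j$ produce values of $\eta$ at distance at least $\varepsilon^jr\big(\tfrac14-\tfrac{\varepsilon}{1-\varepsilon}\big)>\varepsilon^jr/8$. Given $a$ and $\zeta'$, the event $|\zeta-\zeta'|\le\varepsilon^j/16$ confines $\eta$ to a set of diameter at most $\varepsilon^jr/8$. It therefore determines $\xi_0,\dots,\xi_j$, and has probability at most $e^{-(j+1)t/4}$.

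Consequently, the expectation in (4) is at most
$$48^ne^{-\varepsilon^2t/20}+\sum_{j\ge0}\big(48\,\varepsilon^{-j-1}\big)^ne^{-(j+1)t/4}\le e^{-\varepsilon^2t/40}$$
when $C_0$ is large. It suffices to take $c_1\le\varepsilon^2/240$.

#### Step 4: The augmented sequence model remains difficult

We claim that one of the two choices of $\pi$ gives
$$\operatorname{mmse}_e(\theta\mid\tilde\zeta+\Gamma^{-1/2}Z)\ge c_2\mathfrak S, \tag{8}$$
with $c_2$ independent of $C_0$.

Introduce independent Gaussian observations $Y_j=a_j+\gamma^{-1/2}Z_j$ and $N=Q+\Gamma^{-1/2}z$, and write $\mathbf Y=(Y_j)_{j\ge0}$. By (7), the augmented observation can be simulated from $(\eta,\mathbf Y,N)$. Indeed, substituting $Y_j$ for $a_j$ in $\zeta$ adds isotropic Gaussian noise of variance at most $1/(\gamma\varsigma^2)$.

*The norm reveals only boundedly many nats about $a_0$.* Put $\bar a_j=a_j-a^\circ$ and $W=\sum_j\varepsilon^{2j}|\bar a_j|^2$. Then $\varsigma^2|\zeta|^2=\beta^2W+F$, where
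$$F=\beta^2\sum_{i\ne j}\varepsilon^{i+j}\langle\bar a_i,\bar a_j\rangle+\frac\beta2\sum_j\varepsilon^j\langle\bar a_j,\eta\rangle+\frac{|\eta|^2}{16}.$$
Lemma 4, with ratio $\varepsilon^2$ and $k=1$, gives $I(a_0;W\mid\mathbf Y)\le2\log(1/\varepsilon)$.

To handle $F$, let $\hat a_j=\mathbf E[\bar a_j\mid Y_j]$ and $e_j=\bar a_j-\hat a_j$. Comparison with the unbiased estimator shows that $\mathbf Ee_je_j^{\mathsf T}\preceq I/\gamma$. For $i\ne j$,
$$\langle\bar a_i,\bar a_j\rangle-\langle\hat a_i,\hat a_j\rangle=\langle e_i,\bar a_j\rangle+\langle\hat a_i,e_j\rangle .$$
By independence, this quantity and $\langle e_j,\eta\rangle$ both have second moment at most $Cs^2/\gamma$. Minkowski's inequality yields $\operatorname{mmse}(F\mid\eta,\mathbf Y)\le Cs^2/\gamma$.

Given $W$, the variable $N$ is an observation of $F$ with noise variance $\varsigma^4/\Gamma\ge\varsigma^2/\gamma$. The Gaussian capacity bound therefore gives $I(a_0;N\mid W,\eta,\mathbf Y)\le Cs^2/\varsigma^2\le C$. Writing $\mathcal W=(W,N,\eta,Y_1,Y_2,\dots)$, we conclude from the chain rule that
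$$I(a_0;\mathcal W\mid Y_0)\le k_0 \tag{9}$$
for a universal $k_0$.

*Case A: $(1+2k_0)\omega^2\le\mathfrak S/18$.* Take $\pi$ from Lemma 6. Let $Y'_u$ be a further independent observation of $a_0$ at precision $u$, and set
$$D_u=\mathbf E[a_0\mid Y_0,Y_u',\mathcal W]-\mathbf E[a_0\mid Y_0,Y'_u].$$
We use the I-MMSE identity [GSV]: the derivative of mutual information in the precision equals half the minimum mean squared error. Applied with and without $\mathcal W$, it gives
$$\frac12\int_0^\gamma\mathbf E|D_u|^2\,du=I(\mathcal W;Y'_\gamma\mid Y_0)\le k_0,$$
where the inequality follows from (9) and data processing.

Choose $u\le\gamma$ with $\gamma\,\mathbf E|D_u|^2\le2k_0$. Since $D_u\in\Theta-\Theta$, Lemma 1(c) gives $\mathbf E\|D_u\|_e^2\le(1+2k_0)\omega^2$. By orthogonality of conditional expectations,
$$\operatorname{mmse}_e(a_0\mid Y_0,\mathcal W)\ge\operatorname{mmse}_e(a_0\mid Y_0,Y'_u)-\mathbf E\|D_u\|_e^2\ge\frac{\mathfrak S}6-\frac{\mathfrak S}{18}=\frac{\mathfrak S}9 .$$
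Now $\eta$ is known given $\mathcal W$, and $\|a-\bar a_0\|_e\le2\varepsilon C_1\sqrt{\mathfrak S}\le\sqrt{\mathfrak S}/6$. Hence $\operatorname{mmse}_e(\theta\mid Y_0,\mathcal W)\ge\beta^2\mathfrak S/36$, which implies (8).

*Case B: $(1+2k_0)\omega^2>\mathfrak S/18$.* Take the two-point prior, and reveal $\eta,a_1,a_2,\dots$. The two remaining values of $\zeta$ are at distance at most $\beta/(\varsigma\sqrt\gamma)$. The values of $Q$ differ by at most three times this amount. By (7), the two values of $\sqrt\Gamma\,\tilde\zeta$ are at distance at most $\sqrt{10}\,\beta\le1$. The two-point bound gives Bayes risk at least $c\beta^2\omega^2$, so (8) holds again.

#### Completing the proof

Apply Proposition 1 to $f=K_e^{1/2}\varsigma\zeta$, normalized using (6). By (8), the Bayes risk of regression at noise level $\varsigma\sigma_0$ is at least
$$\Big(c_2-\frac{C}{c_1C_0}\Big)\mathfrak S\ \ge\ \frac{c_2}2\,\mathfrak S$$
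when $C_0$ is large. In the high-noise case $\varsigma\sigma_0=\sigma$, and we are done.

In the low-noise case, neither the prior nor the bound depends on $\sigma_0$. Realize the noise as a Brownian motion at time $(\varsigma\sigma_0)^2$, and let $\sigma_0\downarrow0$. Martingale convergence shows that the bound persists at zero noise. It then holds at noise level $\sigma$ by data processing. ∎

## 5 Discussion

Relation (2) reduces Gaussian regression over any convex set to the sequence model. The randomness of the design enters only through $\rho$, and the loss enters only through $\mathfrak S$. When $\mathfrak S$ is not already known, evaluating it is a separate, deterministic-design problem.

For a general loss, Theorem 2 does not extend to every law obeying (K). To see this, multiply all but the first coordinate of a standard Gaussian vector by $\sqrt2\,b$, where $b$ is a fair Bernoulli variable. At $\sigma=0$, the coefficient $\theta^\star_1$ is then recovered exactly with probability at least $1-2^{-n}$, however large $\rho(Cn)$ is. For arbitrary operator laws, which [PWX] treat on ellipsoids, we obtain only the lower bounds of Theorem 3 and Corollary 1.

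Our estimators use $\Sigma$, $\sigma$ and $\kappa$, and we make no claim of computational efficiency. We also do not know whether (2) holds for all non-quadratic norm losses.

## Appendix A. Proof of Lemma 1

(a) Shrinking a configuration toward one of its points shows that $H$ is nonincreasing. For the covering claim, take a maximal $r/4$-separated subset and use the balls of radius $r/4$ around its points.

(b) The first inequality follows by adding noise. For the second, fix $\theta_0\in\Theta$. If $Y$ has precision $\gamma/A$, then $\theta_0+(Y-\theta_0)/\sqrt A$ is an observation at precision $\gamma$ of $\theta_0+(\theta-\theta_0)/\sqrt A\in\Theta$.

(c) The first claim is the two-point bound. The second follows by shrinking $v$ inside the convex set $\Theta-\Theta$.

(d) Let $\psi$ have risk at most $2\mathfrak S(\gamma/3)$ at precision $\gamma/3$. Put $\hat\theta=\mathbf E[\psi(Y+\sqrt{2/\gamma}\,Z')\mid Y]$, where $Z'$ is a fresh standard Gaussian vector. As a function of the noise in $Y$, the error $\|\hat\theta-\theta\|_e$ is bounded by the Ornstein–Uhlenbeck average, with correlation $1/\sqrt3$, of
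$$z\mapsto\|\psi(\theta+\sqrt{3/\gamma}\,z)-\theta\|_e .$$
By Nelson's hypercontractive inequality, this averaging is a contraction from $L^2$ to $L^4$. Now apply (b).

(e) Let $M(r)$ be the largest size of an $r/C'$-separated subset of $\Theta$ inside a ball of radius $r$ centered in $\Theta$, where $C'$ is a large absolute constant. Neykov [Ney] proves that
$$\mathfrak S(\gamma)\le C\sup\{r^2:\log M(r)\ge\gamma r^2\}.$$
Iterating (a) gives $\log M(r)\le CH(r/C)$. The claim follows from the monotonicity of $H$. ∎

## Appendix B. Deferred proofs from Section 4.1

### B.1 Proof of Lemma 2

We may assume that $n$ exceeds a constant depending on $\kappa$.

**A nearby subspace.** Let $k=\lceil t/\log2\rceil$. We claim that $\Theta$ lies within distance $k\rho(t)$ of an affine subspace $V$ of dimension less than $k$. This is clear if $\dim\Theta<k$.

Otherwise, choose $v_1,\dots,v_k\in\Theta-\Theta$ spanning a parallelepiped of maximal volume. Let $\Delta$ be the smallest distance from some $v_j$ to the span of the others. By maximality, all of $\Theta-\Theta$ lies within $\Delta$ of that span. Translating the span to a point of $\Theta$ defines $V$.

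Each $v_j$ is the difference of the endpoints of a segment in $\Theta$. Averaging these segments shows that $\Theta$ contains a translate of $\{\sum_jc_jv_j:|c_j|\le1/(2k)\}$. Since $|c_j|\le|\sum_ic_iv_i|/\Delta$, this set contains a $k$-dimensional ball of diameter $\Delta/k$. Volume comparison gives $H(\Delta/k)\ge k\log2\ge t$. Thus $\Delta\le k\rho(t)$, proving the claim.

**A crude estimate.** Let $b^\circ$ be the least squares estimate over $V$, projected onto $\Theta$. Let $\theta_\perp$ be the displacement of $\theta^\star$ from $V$. Then $\mathbf E|w+T\theta_\perp|^2\le nk^2s^2$.

We use Oliveira's theorem [Oli]. For an isotropic law on $\mathbf R^k$ obeying (K), the smallest eigenvalue of the empirical second moment matrix is at least $1-C\sqrt{\kappa(k+u)/n}$ with probability at least $1-2e^{-u}$.

For small $c_\kappa$, the empirical second moment along $V$ is therefore at least $I/2$, except with probability $2e^{-c_\kappa n}$. By Markov's inequality,
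$$|b^\circ-\theta^\star|\le Cke^{n/2}s$$
except with probability $Ce^{-c_\kappa n}$. If $s=0$, we may take $b=b^\circ$.

In the Gaussian model, $w+T\theta_\perp$ is independent of the design along $V$ and is Gaussian with covariance at most $k^2s^2I$. The diagonal entries of the inverse Gram matrix are reciprocals of chi-squared variables with at least $n-k$ degrees of freedom. These facts give $\mathbf E|b^\circ-\theta^\star|^4\le C(ks)^4$.

**Pairwise tests.** Split the sample into blocks of size $\lceil30(\kappa+1)\rceil$. Say that $p$ *beats* $q$ if, in more than half of the blocks, the average of
$$\big(y_i-\langle x_i,(p+q)/2\rangle\big)\langle x_i,p-q\rangle$$
is positive. Suppose that $|p-q|\ge\max(\sigma,8|p-\theta^\star|)$. Then each summand has mean at least $\frac38|p-q|^2$ and second moment at most $(\kappa+1)|p-q|^4$. By Chebyshev's inequality, a block fails with probability at most $1/4$. By Hoeffding's inequality, $p$ beats $q$ except with probability $e^{-c'n}$, where $c'$ depends only on $\kappa$.

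**Refinement.** Put $R_j=2^j\cdot64s$ for $0\le j\le J$, where $J\le Cn$ is large enough that $2R_J\ge Cke^{n/2}s$. Let $\mathcal N_j$ be a maximal $R_j/16$-separated subset of $\Theta$.

Start from $b^\circ$ and run through $j=J,\dots,0$. The candidates at stage $j$ are the points of $\mathcal N_j$ within $3R_j$ of the current estimate. Move to a candidate that beats every candidate at distance at least $R_j/2$ from it, if there is one.

Let $p_j\in\mathcal N_j$ be nearest to $\theta^\star$. Nine applications of Lemma 1(a) show that at most $e^{9t}$ points of $\mathcal N_j$ lie within $5R_j$ of $\theta^\star$. Except with probability $(J+1)e^{9t-c'n}$, each $p_j$ beats all those points that are at distance at least $R_j/2$ from it.

On this event, suppose that the current error is at most $2R_j$. Then $p_j$ is an eligible candidate, and every eligible candidate lies within $R_j/2$ of $p_j$. The new error is at most $R_j$. By induction, the final error is at most $R_0=64s$. Taking $c_\kappa\le c'/20$ finishes the proof. ∎

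### B.2 Proof of Lemma 3

Put $\tau^2=S^2/\lambda$. Polynomials are dense in $L^2(\mathsf N(0,2\tau^2I))$. The densities of $\mathsf N(\theta,\tau^2I)$ relative to this measure are uniformly bounded over $\theta\in\Theta$. Hence some polynomial estimator $\psi$ of $K_e^{1/2}\theta$ has risk at most $2\mathfrak S(\tau^{-2})$ throughout $\Theta$.

Let $g(\theta)=\mathbf E\psi(\theta+\tau Z)$, which is again a polynomial. By the Hermite expansion, the risk of $\psi$ equals
$$|g(\theta)-K_e^{1/2}\theta|^2+\sum_{k\ge1}\frac{\tau^{2k}}{k!}\|D^kg(\theta)\|_{\rm F}^2. \tag{10}$$
Define the estimator
$$U_g=\sum_{A\subset\{1,\dots,N\}}\lambda^{-\#A}\,D^{\#A}g(b)\big[V_i:i\in A\big],$$
and let $M=\mathbf EV_iV_i^{\mathsf T}$. We claim that for scalar polynomials $g,g'$,
$$\mathbf EU_gU_{g'}=\sum_{k\ge0}\frac{1}{k!\,\lambda^k}\big\langle D^kg(\theta),M^{\otimes k}D^kg'(\theta)\big\rangle. \tag{11}$$

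Indeed, for $g=e^{\langle v,\cdot-b\rangle}$ we have $U_g=\prod_{i\le N}(1+\langle v,V_i\rangle/\lambda)$. For two such exponentials, both sides of (11) equal
$$\exp\big(\langle v+v',\theta-b\rangle+v^{\mathsf T}Mv'/\lambda\big).$$
Comparing Taylor coefficients in $v$ and $v'$ proves (11) for polynomials. The comparison is valid because $\prod_{i\le N}(1+|v||V_i|/\lambda)$ is square integrable.

Taking $g'=1$ shows that $\mathbf EU_g=g(\theta)$. Since $M\preceq S^2I$, applying (11) to each coordinate bounds the risk of $U_g$ by (10). Projecting onto $K_e^{1/2}\Theta$ cannot increase the error. ∎

## Appendix C. Deferred proofs from Section 4.3

### C.1 Proof of Lemma 5

Let $u=\mathbf E\zeta$. If $|u|^2>2\delta$, then the identity $\mathbf E\langle\zeta,\zeta'\rangle=|u|^2$ forces $B\ge\delta/4$, and the claim is trivial. Assume therefore that $|u|^2\le2\delta$.

Put $v=\mathbf EQ-|u|^2$, which is close to one. Replace the response $y$ by the residual $U=y-\langle x,u\rangle$. Given $\zeta$, this residual has variance $v(1+\alpha)$, where
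$$\alpha=\big(Q-\mathbf EQ-2\langle u,\zeta-u\rangle\big)/v .$$
Thus $\alpha$ is a linear function of $\tilde\zeta-\mathbf E\tilde\zeta$ with coefficient vector of bounded norm, and $|\alpha|\le C\sqrt\delta$. Define $\alpha'$ from $\zeta'$ in the same way, and put $\varrho=\langle\zeta-u,\zeta'-u\rangle/v$.

Let $p_\zeta(\cdot\mid x)$ be the conditional density of $U$, and let $J=[-\sqrt\Gamma,\sqrt\Gamma]$. Define
$$k(\zeta,\zeta')=\mathbf E_x\int_J\frac{p_\zeta(U\mid x)\,p_{\zeta'}(U\mid x)}{\phi_v(U)}\,dU .$$
The $x$-average of the numerator is the diagonal of a bivariate Gaussian density with variances $v(1+\alpha)$ and $v(1+\alpha')$ and covariance $v\varrho$.

If $|\langle\zeta,\zeta'\rangle|\le\delta$, then $|\varrho|\le C\sqrt\delta$. For small $\delta$, formula (3) applies with $h^2\le2v/3$. It shows that the integral over all of $\mathbf R$ equals
$$\big((1-\varrho)^2-\alpha\alpha'\big)^{-1/2}=1+\varrho+\tfrac12\alpha\alpha'+O(\varrho^2+\alpha^2\alpha'^2).$$
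Since $h^2\le2v/3$, the part outside $J$ is at most $Ce^{-c\Gamma}$.

For any other pair, we bound $1/\phi_v$ on $J$ by $Ce^\Gamma$. The diagonal density has integral at most $1/|\zeta-\zeta'|$, so $k\le Ce^{\Gamma}/|\zeta-\zeta'|$.

We have $\mathbf E\varrho^2=\|\operatorname{Cov}\zeta\|_{\rm F}^2/v^2$ and $\mathbf E\alpha^2\alpha'^2=(\operatorname{Var}\alpha)^2\le C\|\operatorname{Cov}\tilde\zeta\|_{\rm F}^2$. Combining the two kinds of pairs gives
$$\mathbf E\big|k-1-\varrho-\tfrac12\alpha\alpha'\big|\le C\Lambda,\qquad\Lambda:=\|\operatorname{Cov}\tilde\zeta\|_{\rm F}^2+e^{-c\Gamma}+e^\Gamma B. \tag{12}$$

Now let $g=f-\mathbf Ef$, $p=\mathbf E_\zeta p_\zeta$ and $p_g=\mathbf E_\zeta[g\,p_\zeta]$. The reduction in mean squared error equals $\mathbf E_x\int|p_g|^2/p$, and $|p_g|\le2p$. From (12),
$$\mathbf E_x\int_J\frac{|p_g|^2}{\phi_v}=\mathbf E\big[\langle g(\zeta),g(\zeta')\rangle\,k\big]\le C\|\operatorname{Cov}(f,\tilde\zeta)\|_{\rm F}^2+C\Lambda .$$
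Since $\varrho$ and $\alpha\alpha'$ have mean zero, and $\mathbf P\{U\notin J\}\le Ce^{-c\Gamma}$, we also have
$$\mathbf E_x\int_J\frac{(p-\phi_v)^2}{\phi_v}\le\mathbf Ek-1+2\,\mathbf P\{U\notin J\}\le C\Lambda .$$

It remains to bound $|p_g|^2/p$ on three regions.

- On $J\cap\{p\ge\phi_v/2\}$, it is at most $2|p_g|^2/\phi_v$.
- On $J\cap\{p<\phi_v/2\}$, it is at most $4p\le8(p-\phi_v)^2/\phi_v$.
- Outside $J$, it is at most $4p$.

Adding these bounds proves the lemma with $e^\Gamma B$ in place of $\min(1,e^\Gamma B)$. The minimum may be inserted because the reduction never exceeds one. ∎

### C.2 Proof of Lemma 6

Draw $\theta$ from a least favorable prior at precision $3\gamma$, which exists because $\Theta$ is compact. Its Bayes risk is at least $\mathfrak S/3$. Split the observation into conditionally independent parts $Y$ and $Y'$, of precisions $\gamma$ and $2\gamma$.

By Lemma 1(d), some $b(Y)$ satisfies $\mathbf E\|b-\theta\|_e^4\le C\mathfrak S^2$. If $r>s$, then $H(r)<t<\gamma r^2$. So by Lemma 1(e), some $b'(Y)$ satisfies $\mathbf E|b'-\theta|^2\le Cs^2$. For $A\ge1$, the event
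$$\mathcal E=\big\{\|b-\theta\|_e\le A\sqrt{\mathfrak S},\ |b'-\theta|\le A^2s\big\}$$
therefore has $\mathbf P(\mathcal E^c)\le CA^{-4}$.

Let $\hat\theta=\mathbf E[\theta\mid Y,Y',\mathcal E]$, with $\hat\theta=b$ where this is undefined. Then $\|\hat\theta-b\|_e\le A\sqrt{\mathfrak S}$. By Cauchy–Schwarz,
$$\mathbf E\big[\|\hat\theta-\theta\|_e^2\mathbf 1_{\mathcal E^c}\big]\le C\mathfrak S/A^2\le\mathfrak S/6$$
for a large universal $A$. Hence $\mathbf E[\|\hat\theta-\theta\|_e^2\mathbf 1_{\mathcal E}]\ge\mathfrak S/6$. For some value of $Y$, the conditional law of $\theta$ given $Y$ and $\mathcal E$ has all the required properties. ∎

### C.3 Proof of Lemma 7

Choose $r\in(\rho(t)/2,\rho(t))$, so that $s/3\le r\le s$. Choose $S\subset\Theta$ with $\#S\ge e^t$ and pairwise distances in $[r/4,r]$.

**Localizing the loss.** Observe a uniform point of $S$ at precision $\gamma/8$. The mutual information is at most $\gamma r^2/16\le t/16$. By Lemma 1(b), some estimator has $\|\cdot\|_e$-error at most $6\sqrt{\mathfrak S}$ with probability at least $3/4$.

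Let $S'$ be a largest subset of $S$ contained in a $\|\cdot\|_e$-ball of that radius. The list form of Fano's inequality gives
$$\tfrac34\log(\#S/\#S')\le t/16+\log2 .$$
Thus $\#S'\ge e^{t/2}$.

**Tilting.** Let $\nu_0$ be uniform on $S'$, fix $\xi^\circ\in S'$, and put $\lambda=t/(16r^2)$. Write $m(\nu')$ for the mean of a law $\nu'$. Let $\nu_1$ maximize
$$\lambda|m(\nu')-\xi^\circ|^2-\operatorname{KL}(\nu'\,\|\,\nu_0)$$
over laws $\nu'$ on $S'$, and set $m=m(\nu_1)$.

The convex first term lies above its tangent at $\nu_1$. So $\nu_1$ also maximizes the linearized objective, which gives
$$\nu_1(\xi)\propto\nu_0(\xi)\exp\big(2\lambda\langle m-\xi^\circ,\xi\rangle\big).$$
The exponent oscillates by at most $2\lambda r^2=t/8$. Every atom of $\nu_1$ therefore has mass at most $e^{-3t/8}$.

Substituting this form into the optimality inequality gives, for every $\nu'$,
$$\operatorname{KL}(\nu'\,\|\,\nu_1)\ge\lambda|m(\nu')-m|^2 .$$
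Taking $\nu'$ to be $\nu_1$ conditioned on a half-space shows that $\nu_1\{\langle v,\xi-m\rangle>\varepsilon r\}\le e^{-\varepsilon^2t/16}$ for every unit vector $v$.

**Selecting a shell.** Since $m$ lies in the convex hull of $S'$, every $\xi\in S'$ satisfies $|\xi-m|\le r$ and $\|\xi-m\|_e\le12\sqrt{\mathfrak S}$. At most one point satisfies $|\xi-m|<r/8$. Hence some shell $\{\ell\le|\xi-m|\le\ell+\varepsilon r\}$ with $\ell\in[r/8,r]$ has $\nu_1$-mass at least $\varepsilon/2$.

Let $\nu$ be $\nu_1$ conditioned on this shell. Conditioning multiplies probabilities by at most $2/\varepsilon$, so properties (a)–(c) hold for large $t$. ∎

## References

[BKMMZ] J. Barbier, F. Krzakala, N. Macris, L. Miolane and L. Zdeborová. Optimal errors and phase transitions in high-dimensional generalized linear models. *PNAS*, 2019.

[Bir] L. Birgé. Approximation dans les espaces métriques et théorie de l'estimation. *Z. Wahrsch. Verw. Gebiete*, 1983.

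[DIPW] K. Do Ba, P. Indyk, E. Price and D. Woodruff. Lower bounds for sparse recovery. *SODA*, 2010.

[DJM] D. Donoho, I. Johnstone and A. Montanari. Accurate prediction of phase transitions in compressed sensing via a connection to minimax denoising. *IEEE Trans. Inform. Theory*, 2013.

[Don] D. Donoho. Statistical estimation and optimal recovery. *Ann. Statist.*, 1994.

[Eld] R. Eldan. Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. *Probab. Theory Related Fields*, 2020.

[GSV] D. Guo, S. Shamai and S. Verdú. Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inform. Theory*, 2005.

[Han] Q. Han. Noisy linear inverse problems under convex constraints: exact risk asymptotics in high dimensions. *Ann. Statist.*, 2023.

[JM] A. Javanmard and A. Montanari. Debiasing the Lasso: optimal sample size for Gaussian designs. *Ann. Statist.*, 2018.

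[KNW] R. Kunsch, E. Novak and M. Wnuk. Randomized approximation of summable sequences: adaptive and non-adaptive. *J. Approx. Theory*, 2024.

[LeM] G. Lecué and S. Mendelson. Learning subgaussian classes: upper and minimax bounds. arXiv:1305.4825.

[LN] Y. Li and M. Neykov. Minimaxity in robust nonparametric regression: from heavy-tailed to sub-Gaussian assumptions. arXiv:2611.17744.

[LNS] O. Lepski, A. Nemirovski and V. Spokoiny. On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields*, 1999.

[LP] G. Last and M. Penrose. Poisson process Fock space representation, chaos expansion and covariance inequalities. *Probab. Theory Related Fields*, 2011.

[LuM] G. Lugosi and S. Mendelson. Risk minimization by median-of-means tournaments. *J. Eur. Math. Soc.*, 2020.

[Men] S. Mendelson. "Local" vs. "global" parameters: breaking the Gaussian complexity barrier. *Ann. Statist.*, 2017.

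[Ney] M. Neykov. On the minimax rate of the Gaussian sequence model under bounded convex constraints. *IEEE Trans. Inform. Theory*, 2023.

[Oli] R. Oliveira. The lower tail of random quadratic forms with applications to ordinary least squares. *Probab. Theory Related Fields*, 2016.

[PN] A. Prasadan and M. Neykov. Characterizing the minimax rate of nonparametric regression under bounded star-shaped constraints. *Electron. J. Stat.*, 2025.

[PWX] R. Pathak, M. Wainwright and L. Xiao. Noisy recovery from random linear observations: sharp minimax rates under elliptical constraints. arXiv:2303.12613.

[RP] G. Reeves and H. Pfister. The replica-symmetric prediction for compressed sensing with Gaussian matrices is exact. arXiv:1607.02524.

[Sch] C. Schütt. Entropy numbers of diagonal operators between symmetric Banach spaces. *J. Approx. Theory*, 1984.

[YB] Y. Yang and A. Barron. Information-theoretic determination of minimax rates of convergence. *Ann. Statist.*, 1999.
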